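\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rq}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Et}{\widetilde{\mathcal{E}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\epsilon}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\q}{\langle q\rangle}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\dv}{div}

\title{Optimal decay and modified scattering for a class of neutral solutions to the two-dimensional Vlasov-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the plane, the electric field of a freely streaming plasma decays like $t^{-1}$ in general. It is not integrable in time, so that even small solutions to the Vlasov-Poisson system eventually leave the perturbative regime. We determine the large time behavior of a class of small neutral two-species plasmas. The velocity marginals of the two species are assumed to be positive, to have a common power law tail, and to be either almost isotropic or almost equal. The solutions need not have any symmetry.

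We prove that both densities decay at the optimal rate $t^{-2}$ and that they acquire the same self-similar profile. The field then gains a logarithmic factor, which makes it integrable in time, and we show that in general it gains no power of $t$. Finally, the distribution functions converge along modified characteristics.
\end{abstract}

\tableofcontents

\section{Introduction}

A collisionless electrostatic plasma in the plane, made of two species with charges of opposite signs, is governed by the Vlasov-Poisson system
\begin{equation}\label{VP}
\partial_t f_\pm+v\cdot\nabla_x f_\pm\pm c_\pm E\cdot\nabla_v f_\pm=0,\qquad E=\nabla\Delta^{-1}(\rho_+-\rho_-),
\end{equation}
where
\begin{itemize}
\item $f_\pm(t,x,v)\geq0$, with $(x,v)\in\R^2\times\R^2$, are the distribution functions and $\rho_\pm=\int f_\pm\dr v$ are the spatial densities;
\item $c_+,c_->0$ are the absolute values of the charge-to-mass ratios, which are arbitrary;
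\item $\nabla\Delta^{-1}$ is the convolution with $x/(2\pi|x|^2)$.
\end{itemize}
Smooth and localized data launch global solutions \cite{UO}. We are interested in their behavior as $t\to+\infty$.

\subsection{Small data solutions in dimension three}

In $\R^3$, small solutions disperse at the linear rate \cite{BD} and satisfy modified scattering \cite{CK,IPWW}. The case of several species is treated in \cite{Pan}. If the limiting charge distribution vanishes, the field decays faster by at least one power of $t$ \cite{Pan,MPB}. Modified scattering has recently been extended to the potentials $|x|^{-a}$ with $a>0$ arbitrarily small \cite{HX}. In all these results the force generated by a free solution is integrable in time, and the velocity of each particle changes only slightly.

\subsection{The two-dimensional problem}

In $\R^2$, a free solution of size $\e$ generates a field of size $\e/t$. The velocities therefore change by an amount of order one when $\log t\sim\e^{-1}$. Iacobelli, Rossi and Widmayer \cite{IRW} proved scattering for the \emph{screened} equation, and pointed out that the unscreened planar problem is not understood even near vacuum.

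The closest result that we know of is due to Ben-Artzi, Morisse and Pankavich \cite{BMP}. They consider radial one-species solutions whose angular momenta are bounded below. They prove that the maximal velocity grows like $\sqrt{\log t}$ and that $\|\rho(t)\|_\infty\lesssim t^{-1}$, and they leave open whether any modified convergence of the distribution function holds. Dispersion estimates in integral norms were obtained in \cite{DR}. The recent work \cite{IN} on planar Landau damping concerns a homogeneous equilibrium, which has infinite mass. To our knowledge, neither the optimal decay rate nor a scattering statement was available for \eqref{VP}, except for solutions whose field vanishes identically.

\subsection{The main result}

We prescribe the data at time $t=1$ and write them in the form
\begin{equation}\label{data}
f_\pm(1,x,v)=g_\pm(x-v,v),\qquad Q_\pm(v):=\int_{\R^2}f_\pm(1,x,v)\dr x .
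\end{equation}
The following statement is made precise in Theorem \ref{Th1}.

\begin{Th}\label{Th0}
Let $g_\pm$ be small, regular, and compactly supported in the first variable. Assume that the marginals $Q_\pm$ are positive, have the same mass and the same tail of order $|v|^{-k}$, $k\geq4$, and are either almost radial or almost equal. Then the solution to \eqref{VP}-\eqref{data} has the following properties.
\begin{enumerate}
\item The rescaled densities $t^2\rho_+(t,t\,\cdot)$ and $t^2\rho_-(t,t\,\cdot)$ converge uniformly to the same positive function.
\item The field satisfies $\|E(t)\|_\infty\lesssim t^{-1}(\log t)^{-1-\frac1{8k}}$.
\item There are maps $Z_\pm(t,v)=tv+o(t)$ such that $f_\pm(t,Z_\pm(t,v)+y,v)$ converges in $L^1_{y,v}\cap L^\infty_{y,v}$.
\end{enumerate}
\end{Th}

\begin{Rq}
One can take $g_\pm(\xi,v)=\e\chi_\pm(\xi)M_\pm(v)$ with $\e$ small. Here $\chi_\pm$ are any smooth probability densities supported in the unit disc, and $M_\pm$ are any smooth positive radial functions which have the same mass and equal $(1+|v|^2)^{-k/2}$ for large $|v|$. The profiles $M_+$ and $M_-$ may be very different, and the nonlinear evolution makes them equal. The theorem also covers perturbations of field-free solutions $f_+=f_-$ with anisotropic marginals.
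\end{Rq}

\begin{Rq}
We do not treat all small data. The proof uses the neutrality of the plasma, the lower bound on $Q_\pm$ and the matching of the tails. It does not apply to compactly supported or Gaussian marginals, nor to marginals which are both far from radial and far from each other.
\end{Rq}

\subsection{Structure of the paper}

Section \ref{S2} contains the notations, the complete statement and an outline of the argument. In Section \ref{S3} we bound the densities as long as the field is integrable in time. In Section \ref{S4} we prove that the field decays once the charge density has become small compared to the particle densities. Section \ref{S5} shows that this regime is reached. The scattering statement and the lower bound on the field are proved in Section \ref{S6}. Appendix \ref{SA} contains two elliptic lemmas.

\section{Preliminaries and detailed statement of the main result}\label{S2}

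\subsection{Basic notations}

We fix $k\geq4$ and $\Lambda\geq1$, and we set
$$\q:=(1+|q|^2)^{\frac12},\qquad h(q):=\e\q^{-k},\qquad \alpha:=1-\frac1{4k},\qquad\delta:=\frac1{8k}.$$
Unless otherwise stated, the constants in $\lesssim$ and $\approx$ depend only on $(k,\Lambda,c_\pm)$. We denote by $\Pi$ the orthogonal projection of $L^2(\R^2;\R^2)$ onto the curl-free fields.

Let $d$ be the distance on $\R^2$ associated with the length element $|\dr q|/\q$. We use the norms
$$[\phi]:=\sup_{q\neq q'}\frac{|\phi(q)-\phi(q')|}{d(q,q')^\alpha},\qquad\|\phi\|_\alpha:=\|\phi\|_\infty+[\phi],\qquad\|\phi\|_{1+\alpha}:=\|\phi\|_\alpha+\|\q\nabla\phi\|_\alpha .$$
They are the usual H\"older norms on the balls $B(q,\q/2)$, rescaled to unit size. We recall some standard facts, in which $j\in\{0,1\}$. First,
\begin{equation}\label{prod}
\|\phi\psi\|_{j+\alpha}\lesssim\|\phi\|_{j+\alpha}\|\psi\|_\infty+\|\phi\|_\infty\|\psi\|_{j+\alpha}.
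\end{equation}
Next, two trajectories $X,X'$ of a vector field $u$ satisfy
\begin{equation}\label{flow}
\Big|\frac{\dr}{\dr\tau}\log d(X,X')\Big|\leq\|u\|_\infty+\|\nabla u\|_\infty .
\end{equation}
Integrating the equations for $\phi$ and $\q\nabla\phi$ along trajectories then gives, in the integrated sense,
\begin{equation}\label{transp}
\frac{\dr}{\dr\tau}\|\phi\|_{j+\alpha}\leq C\big(\|u\|_\infty+\|\nabla u\|_\alpha\big)\|\phi\|_{j+\alpha}+\|(\partial_\tau+u\cdot\nabla)\phi\|_{j+\alpha}.
\end{equation}
For $j=0$, one can replace $\|\nabla u\|_\alpha$ by $\|\nabla u\|_\infty$. Finally, let $\int\sigma=0$ and $\E=\nabla\Delta^{-1}\sigma$. The Schauder estimates and a first order expansion of the kernel give, since $k>3$,
\begin{equation}\label{ell}
\|\q^2\E\|_\infty\lesssim\|\q^k\sigma\|_\infty,\qquad\|\q^3\nabla\E\|_{j+\alpha}\lesssim\|\q^k\sigma\|_{j+\alpha}.
\end{equation}
The logarithmic estimate for singular integrals implies
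\begin{equation}\label{interp}
\|\nabla\E\|_\infty\lesssim\|\sigma\|_\infty^{1-\vartheta}\|\q^k\sigma\|_\alpha^{\vartheta},\qquad\vartheta:=\frac1{16k}.
\end{equation}

\subsection{Self-similar variables and streams}

Let
$$\tau:=\log t,\qquad q:=\frac xt,\qquad n_\pm(\tau,q):=t^2\rho_\pm(t,x),\qquad\sigma:=n_+-n_-,\qquad\E(\tau,q):=tE(t,x).$$
Then $\E=\nabla\Delta^{-1}\sigma$, and the characteristics satisfy $q'=v-q$ and $q''+q'=\pm c_\pm\E(\tau,q)$.

We group the particles according to the initial value $\xi$ of $x-v$, where $|\xi|\leq1$. Each group is a stream, whose velocity $u^\xi_\pm(\tau,q)$ and density $n^\xi_\pm(\tau,q)$ solve
\begin{alignat}{2}
&\partial_\tau u^\xi_\pm+u^\xi_\pm\cdot\nabla u^\xi_\pm+u^\xi_\pm=\pm c_\pm\E,\qquad&&u^\xi_\pm(0,q)=-\xi,\label{equ}\\
&\partial_\tau n^\xi_\pm+\dv(n^\xi_\pm u^\xi_\pm)=0,&&n^\xi_\pm(0,q)=g_\pm(\xi,q-\xi).\label{eqn}
\end{alignat}
The total densities and currents are $n_\pm=\int n^\xi_\pm\dr\xi$ and $J_\pm:=\int n^\xi_\pm u^\xi_\pm\dr\xi$. We write
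$$A^\xi_\pm:=\nabla u^\xi_\pm,\qquad p^\xi_\pm:=n^\xi_\pm/h,\qquad p_\pm:=n_\pm/h.$$
The stream $\xi=0$ serves as a reference, and we set
$$u_\pm:=u^0_\pm,\qquad A_\pm:=A^0_\pm,\qquad D_\pm:=\partial_\tau+u_\pm\cdot\nabla.$$
The index $\pm$ is omitted when only one species is involved.

For the data considered below, the usual iteration based on \eqref{prod}-\eqref{ell} gives a local solution to \eqref{equ}-\eqref{eqn}. It can be continued as long as
$$N(\tau):=\sup_{\pm,\,|\xi|\leq1}\Big(\|p^\xi_\pm\|_{1+\alpha}+\e^{-\frac12}\|A^\xi_\pm\|_{1+\alpha}\Big)$$
remains bounded. Transporting the data along the characteristics of its field gives the classical solution to \eqref{VP}.

The free evolution has density and current
$$n^\lin_\pm:=\int g_\pm(\xi,q-e^{-\tau}\xi)\dr\xi,\qquad J^\lin_\pm:=-e^{-\tau}\int\xi\,g_\pm(\xi,q-e^{-\tau}\xi)\dr\xi .$$
We single out its transient part by defining
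$$\sigma^\tr:=(n^\lin_+-Q_+)-(n^\lin_--Q_-),\qquad\E^\tr:=\nabla\Delta^{-1}\sigma^\tr,\qquad\Et:=\E-\E^\tr .$$
Under the assumption (H1) below, we have
\begin{equation}\label{trans}
|n^\lin_\pm-Q_\pm|+|\sigma^\tr|\lesssim e^{-\tau}h\q^{-1},\qquad|\E^\tr|\lesssim\e e^{-\tau}\q^{-2}.
\end{equation}
The continuity equations give
\begin{equation}\label{Amp}
\partial_\tau\Et=-\Pi\big((J_+-J^\lin_+)-(J_--J^\lin_-)\big).
\end{equation}

\subsection{Complete version of the main result}

\begin{Th}\label{Th1}
There exist $\e_0,\eta,C>0$, depending only on $(k,\Lambda,c_\pm)$, with the following property. Let $0<\e\leq\e_0$ and let $g_\pm\in C^2(\R^4)$ be nonnegative functions such that
\begin{itemize}
\item[(H1)] $g_\pm(\xi,v)=0$ for $|\xi|\geq1$, and $|\nabla_v^jg_\pm|\leq\e\vv^{-k-j}$ for $0\leq j\leq2$;
\item[(H2)] $Q_\pm\geq\Lambda^{-1}\e\vv^{-k}$, $|Q_+-Q_-|\leq\Lambda\e\vv^{-k-3}$ and $\int(Q_+-Q_-)\dr v=0$;
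\item[(H3)] $(Q_+,Q_-)$ is within distance $\eta\e$, in $L^\infty$, of a pair of radial functions or of a pair of equal functions.
\end{itemize}
Then the solution to \eqref{VP}-\eqref{data} satisfies the following statements for $t\geq1$.
\begin{enumerate}
\item We have $\rho_\pm(t,x)\leq C\e\,t^{-2}\langle x/t\rangle^{-k}$ and
$$t\|E(t)\|_\infty+t^2\|\nabla E(t)\|_\infty\leq\frac{C\e}{(1+\e\log t)^{1+\delta}},\qquad\|E(t)\|_2\leq\frac{C\e}{1+\e\log t}.$$
\item The maps $Z_\pm(t,\cdot):=t\,(\mathrm{Id}+u_\pm(\log t,\cdot))^{-1}$ satisfy
$$|Z_\pm(t,v)-tv|\leq C\e\,t\,(1+\e\log t)^{-1-\delta},$$
and there are continuous functions $f^\infty_\pm$ such that
$$f_\pm(t,Z_\pm(t,v)+y,v)\xrightarrow[t\to+\infty]{}f^\infty_\pm(y,v)\qquad\text{in }L^1(\R^4)\cap L^\infty(\R^4).$$
\item The functions $\int f^\infty_+\dr y$ and $\int f^\infty_-\dr y$ coincide. Their common value $n_\infty$ satisfies $n_\infty\approx h$, and $t^2\rho_\pm(t,t\,\cdot)\to n_\infty$ uniformly.
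\item Assume moreover that $g_\pm(O\xi,Ov)=g_\pm(\xi,v)$ for all $O\in O(2)$ and that
$$\liminf_{r\to+\infty}\,r^{k+1}\Big|\int_{|v|>r}(Q_+-Q_-)\dr v\Big|>0.$$
Then $\liminf_{t\to+\infty}t(\log t)^{1+2/k}\|E(t)\|_\infty>0$.
\end{enumerate}
\end{Th}

\subsection{Key ingredients of the proof}

In the variables $(\tau,q)$ the motion is damped, and all the streams of a species merge at the rate $e^{-\tau}$. In the slow time $s=\e\tau$, the densities $n_\pm/\e$ formally approach a solution to the drift system
\begin{equation}\label{drift}
\partial_s\bar n_\pm\pm c_\pm\dv(\bar n_\pm\bar\E)=0,\qquad\bar\E=\nabla\Delta^{-1}\bar\sigma,\qquad\bar\sigma=\bar n_+-\bar n_- .
\end{equation}
We use this approximation only for bounded $s$, in order to reach an almost neutral state. Two difficulties remain on the infinite time interval.

\emph{Uniform regularity.} A direct estimate allows the H\"older norms of the densities to grow like a small power of $t$, which the logarithmic decay of $\E$ cannot compensate. We observe that the four unknowns $p_\pm$ and $p_\pm(1-2\dv u_\pm)$ solve a system with a maximum principle. This gives a uniform bound in $C^\alpha$. The norms of order $1+\alpha$ are allowed to grow, since they always come with a factor $e^{-\tau}$.

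\emph{Degenerate screening.} To leading order $\partial_\tau\E=-\Pi(\nu\E)$, where the conductivity $\nu=c_+n_++c_-n_-$ vanishes at infinity. There is thus no spectral gap. We obtain algebraic decay in $\tau$ from an elliptic estimate for $\dv(\nu\nabla\cdot)$, first in $L^2$. We then convert it into pointwise decay of $\sigma$ by following both species backward from the same point.

Several tools are borrowed from earlier work. Rescalings which turn dispersion into friction are used in \cite{DR}. The decomposition into streams is the multiphasic formulation of the Vlasov equation \cite{Gre,BEH}. Recovering the optimal decay of the density from spatial averages, while higher norms grow slowly, is a technique of \cite{IPWW,Big}. Maximum principles for relaxation systems go back at least to \cite{Nat}, and systems such as \eqref{drift} appear in the theory of signed vortices \cite{AMS}. Correcting the free motion by a nonlinear Hamilton-Jacobi flow is classical in long range scattering, see \cite{GV,HX}.

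\section{Estimates for the densities}\label{S3}

In this section we assume that the solution is defined on $[0,T[$ and that
\begin{equation}\label{AK}
\int_0^T\big(\|\E\|_\infty+\|\nabla\E\|_\infty\big)\dr\tau\leq K .
\end{equation}
The constant $K$ need not be small. Here and in Section \ref{S4}, the implicit constants may depend on $K$, but not on $\e$ or $T$.

\begin{Pro}\label{Pdens}
Assume (H1), (H2) and \eqref{AK}. If $\e$ is small enough in terms of $K$, then on $[0,T[$ we have $N(\tau)\lesssim e^{\tau/8}$ and
\begin{gather}
\|p_\pm\|_\alpha\lesssim1,\qquad\text{and}\qquad p_\pm\gtrsim1\quad\text{for }\tau\geq\e^{-\frac12},\label{b1}\\
\q^2(|\E|+|u_\pm|)+\q^3(|\nabla\E|+|A_\pm|)\lesssim\e,\label{b2}\\
|n_\pm-n^\lin_\pm|\lesssim\e\tau\,h\q^{-3},\qquad|J_\pm-J^\lin_\pm-n_\pm u_\pm|\lesssim e^{-\frac\tau2}h\q^{-3},\label{b3}\\
\partial_\tau n_\pm+\dv(n_\pm u_\pm)=h\psi_\pm,\qquad\text{with}\qquad\|\q\psi_\pm\|_\alpha\lesssim e^{-\frac\tau2}.\label{b4}
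\end{gather}
Moreover, the trajectories of the streams have length $\lesssim1$. If $T<+\infty$, the solution extends beyond $T$.
\end{Pro}

\begin{proof}
By continuity, we may assume that $\|p_\pm\|_\alpha\leq M$, provided that we improve this bound for $M$ large. We take $\e$ small in terms of $K$ and $M$. In Steps 1 to 3, the implicit constants do not depend on $M$.

\emph{Step 1: the trajectories.} By \eqref{ell}, $\|\q^2\E\|_\infty+\|\q^3\nabla\E\|_\alpha\lesssim M\e$. Let $D^\xi:=\partial_\tau+u^\xi\cdot\nabla$, so that
\begin{equation}\label{eqA}
D^\xi A^\xi+A^\xi+(A^\xi)^2=\pm c_\pm\nabla\E .
\end{equation}
Equation \eqref{equ} gives $\|u^\xi\|_\infty\leq e^{-\tau}+CM\e$. Then \eqref{transp}, applied to $e^\tau A^\xi$, gives $\|A^\xi\|_\alpha\lesssim M\e$. Along a trajectory $X$ of $u^\xi$ we therefore have
\begin{equation}\label{lag}
\begin{aligned}
|u^\xi+e^{-\tau}\xi|(\tau,X(\tau))&\leq c_\pm\int_0^\tau e^{-(\tau-\tau')}|\E|(\tau',X(\tau'))\dr\tau',\\
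|A^\xi|(\tau,X(\tau))&\leq c_\pm\int_0^\tau e^{-\frac{\tau-\tau'}2}|\nabla\E|(\tau',X(\tau'))\dr\tau' .
\end{aligned}
\end{equation}
In view of \eqref{AK}, $\int_0^T(\|u^\xi\|_\infty+\|A^\xi\|_\infty)\dr\tau\lesssim1$. Hence the trajectories have bounded length, the weight $\q$ changes by a bounded factor along them, and $p^\xi\lesssim1$. Using \eqref{lag} again,
\begin{equation}\label{stream}
\q^2|u^\xi+e^{-\tau}\xi|+\q^3|A^\xi|\lesssim M\e .
\end{equation}

\emph{Step 2: slow growth of the higher order norms.} We have
$$D^\xi p^\xi=-b\,p^\xi,\qquad b:=\dv u^\xi+u^\xi\cdot\nabla\log h,$$
with $\|b\|_\infty\lesssim e^{-\tau}+M\e$ and $\|b\|_{1+\alpha}\lesssim\|A^\xi\|_{1+\alpha}+\|u^\xi\|_\infty$. Moreover, $\|\nabla\E\|_{1+\alpha}\lesssim\e N$. Applying \eqref{prod} and \eqref{transp} to this equation and to \eqref{eqA}, we get
$$N'\lesssim(e^{-\tau}+M\e+\sqrt\e)N,\qquad N(0)\lesssim1 .$$
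Thus $N\lesssim e^{\tau/8}$. The relative velocity $z^\xi:=u^\xi-u$ satisfies
\begin{equation}\label{eqz}
D^\xi(e^\tau z^\xi)=-A\,e^\tau z^\xi,\qquad z^\xi(0)=-\xi .
\end{equation}
It follows that $|e^\tau z^\xi|\lesssim1$ and, by \eqref{prod} and \eqref{transp}, that $\|e^\tau z^\xi\|_{1+\alpha}\lesssim e^{\tau/8}$. Since $h\psi=-\dv\int n^\xi z^\xi\dr\xi$, we obtain \eqref{b4}.

\emph{Step 3: the uniform H\"older bound.} Let $\theta:=\dv u$ and $w:=\theta p$. From \eqref{b4} and the trace of \eqref{eqA},
\begin{equation}\label{pw}
D_\pm p_\pm=-w_\pm+e^1_\pm,\qquad D_\pm w_\pm=-w_\pm+c_\pm n_\pm(p_\pm-p_\mp)+e^2_\pm,
\end{equation}
where
\begin{equation}\label{err}
e^1:=\psi-p\,u\cdot\nabla\log h,\qquad e^2:=\theta e^1-p\big(\theta^2+\operatorname{Tr}A^2\big).
\end{equation}
In terms of $m:=p-2w$, this reads
\begin{align*}
(D_\pm+\tfrac12)p_\pm&=\tfrac12m_\pm+e^1_\pm,\\
(D_\pm+\tfrac12)m_\pm&=\tfrac12p_\pm-2c_\pm n_\pm(p_\pm-p_\mp)+e^1_\pm-2e^2_\pm .
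\end{align*}
Introduce
$$\Sigma(\tau):=1+\max_\pm\max\big([p_\pm],[m_\pm]\big),\qquad\gamma(\tau):=e^{-\frac\tau2}+\|\sigma\|_\infty+\sum_\pm\big(\|u_\pm\|_\infty+\|A_\pm\|_\infty\big).$$
Then $\int_0^T\gamma\lesssim1$. As $\|A\|_\alpha\leq1$, we also have $\|e^1\|_\alpha+\|e^2\|_\alpha\lesssim\gamma\Sigma$.

Let $X,X'$ be two trajectories of $u_\pm$. Write $d=d(X,X')$ and $\{\phi\}:=\phi(X)-\phi(X')$. If $d\leq1$, then $|\{n_\pm\}|\lesssim h(X')\Sigma d^\alpha$. Since $h(p_+-p_-)=\sigma$, it follows that
\begin{equation}\label{coup}
\{n_\pm(p_\pm-p_\mp)\}=a\big(\{p_\pm\}-\{p_\mp\}\big)+O\big(\|\sigma\|_\infty\Sigma d^\alpha\big),\qquad a:=n_\pm(X).
\end{equation}
If $d>1$, then \eqref{coup} holds with $a:=0$, because $n_\pm(p_\pm-p_\mp)=\pm p_\pm\sigma$. In both cases the main terms in the equation for $\{m_\pm\}$ are
$$(\tfrac12-2c_\pm a)\{p_\pm\}+2c_\pm a\{p_\mp\}.$$
For $\e$ small, the two coefficients are nonnegative, and their sum is $\frac12$. Let $\omega$ be either $|\{p_\pm\}|/d^\alpha$ or $|\{m_\pm\}|/d^\alpha$. Using \eqref{flow}, we obtain almost everywhere
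$$\Big(\frac{\dr}{\dr\tau}+\frac12\Big)(1+\omega)\leq\Big(\frac12+C\gamma\Big)\Sigma .$$
We integrate this inequality and take the supremum over all pairs of trajectories, which gives
$$e^{\frac\tau2}\Sigma(\tau)\leq\Sigma(0)+\int_0^\tau\Big(\frac12+C\gamma\Big)e^{\frac{\tau'}2}\Sigma(\tau')\dr\tau' .$$
By Gr\"onwall's inequality, $\Sigma\leq\Sigma(0)\exp(C\int\gamma)\lesssim1$. This improves the bound $\|p_\pm\|_\alpha\leq M$ for a suitable $M=M(K)$, which we now fix. The estimate \eqref{b2} follows from Step 1.

\emph{Step 4: comparison with the free evolution.} Let $X$ be the trajectory of $u^\xi$ with $X(\tau)=q$, and let $v=X(0)-\xi$. Then $n^\xi(\tau,q)=g(\xi,v)\exp(-\int_0^\tau\dv u^\xi)$. By \eqref{stream},
$$|q-e^{-\tau}\xi-v|\lesssim\e\tau\q^{-2},\qquad\Big|\int_0^\tau\dv u^\xi(\tau',X(\tau'))\dr\tau'\Big|\lesssim\e\tau\q^{-3},$$
and both quantities are also bounded. Hence $|n^\xi-g(\xi,q-e^{-\tau}\xi)|\lesssim\e\tau h\q^{-3}$. Similarly, \eqref{eqz} gives $|e^\tau z^\xi+\xi|\lesssim\e\tau\q^{-3}$. As $J=nu+\int n^\xi z^\xi\dr\xi$, we deduce \eqref{b3}.

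At $\tau=\e^{-1/2}$, we get $p\geq(2\Lambda)^{-1}$ from \eqref{b3}, \eqref{trans} and (H2). A lower bound propagates to later times, since $Dp=-(\theta+u\cdot\nabla\log h)p+\psi$, where the coefficient has a bounded time integral and $\int_{\e^{-1/2}}^T\|\psi\|_\infty\lesssim\e$.
\end{proof}

\section{Decay of the electric field near a neutral state}\label{S4}

We measure decay with
$$H(\tau):=\frac{\e}{1+\e\tau},\qquad R(\tau):=(1+\e\tau)^{\frac1k},\qquad W(\tau,q):=1+\Big(\frac hH\Big)^{\frac12}=1+\Big(\frac R\q\Big)^{\frac k2}.$$
At time $\tau$, screening has been effective in the region $\q\lesssim R$. Note that $\e=HR^k$ and that, for fixed $a,b>0$,
\begin{equation}\label{calc}
\int_0^\infty HR^{-a}\dr\tau=\frac ka,\qquad\int_0^\infty\frac{H\,\dr\tau}{\q+R}\lesssim\q^{-\frac34},\qquad\lambda^ae^{-b\lambda\tau}\lesssim H^a\quad\text{for }0\leq\lambda\lesssim\e .
\end{equation}

\begin{Pro}\label{Pdecay}
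For every $K>0$ there exists $\mu>0$ such that the following holds if $\e$ is small enough in terms of $K$. Assume (H1), (H2), and that \eqref{AK} holds for some $T=\tau_*\geq\e^{-1}$. Assume further that, at time $\tau_*$,
\begin{equation}\label{small}
|\sigma-\sigma^\tr|\leq\mu h\q^{-\frac52},\qquad\q^{\frac32}|u_\pm|+|A_\pm|\leq\mu\e .
\end{equation}
Then the solution to \eqref{equ}-\eqref{eqn} is global and, for all $\tau\geq0$,
$$\|\E(\tau_*+\tau)\|_2\lesssim H(\tau),\qquad\|\E(\tau_*+\tau)\|_\infty+\|\nabla\E(\tau_*+\tau)\|_\infty\lesssim H(\tau)R(\tau)^{-\frac18}.$$
\end{Pro}

The rest of this section is devoted to the proof.

\subsection{The bootstrap assumptions}

Let $\kappa>0$ be small in terms of $K$. We take $\mu:=\kappa^4$ and $\e\leq\mu$. The implicit constants do not depend on $\kappa$. \emph{We translate time so that $\tau_*$ becomes $0$.} Since $e^{-\tau_*/2}\leq\mu\e$, the estimates \eqref{trans}, \eqref{b3} and \eqref{b4} now give
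\begin{equation}\label{therm}
\q|\psi_\pm|+\frac{\q}h|\sigma^\tr|+\q^2|\E^\tr|+\frac{\q^3}h|J_\pm-J^\lin_\pm-n_\pm u_\pm|\lesssim\mu\e e^{-\frac\tau2}.
\end{equation}
We work on the largest time interval on which \eqref{AK} holds with $K+1$ in place of $K$, and
\begin{align}
\|W\E\|_2&\leq\kappa^3H,\tag{BA1}\label{BA1}\\
\|\nabla\E\|_\infty&\leq\kappa HR^{-\frac14}.\tag{BA2}\label{BA2}
\end{align}
Proposition \ref{Pdens} applies on this interval, and in particular $n_\pm\approx h$. By \eqref{small}, \eqref{ell} and \eqref{interp}, both inequalities are strict at $\tau=0$.

\subsection{Immediate consequences}

\begin{Lem}\label{Lcons}
With $e^1,e^2$ given by \eqref{err}, we have
\begin{gather}
\|\E\|_\infty\lesssim\kappa^2HR^{-\frac18},\qquad\|Wu_\pm\|_2\lesssim\kappa^3H,\label{c1}\\
\frac{|u_\pm|}{\q}+|e^1_\pm|+|e^2_\pm|\lesssim\frac{\kappa^2H}{\q+R},\label{c2}\\
|A_\pm(\tau,q)|+|p_\pm(\tau,q)-p_\pm(0,q)|\lesssim\kappa^{\frac12}\q^{-\delta}.\label{c3}
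\end{gather}
\end{Lem}

\begin{proof}
For every $\ell>0$,
$$|\E(q)|\lesssim\ell^{-1}\|\E\|_{L^2(B(q,\ell))}+\ell\|\nabla\E\|_\infty.$$
The choice $\ell=\kappa R^{1/8}$ gives the first estimate. The choice $\ell=\kappa W^{-1/2}\leq1$ gives $|\E|\lesssim\kappa^2HW^{-1/2}$. As $k\geq4$, we have $W^{1/2}\gtrsim1+R/\q$, so that $|\E|/\q\lesssim\kappa^2H/(\q+R)$.

At a fixed point $q$, we have $\partial_\tau u+u+Au=\pm c_\pm\E$ and $|A|\leq\frac12$. Therefore
\begin{equation}\label{eul}
|u(\tau,q)|\leq e^{-\frac\tau2}|u(0,q)|+c_\pm\int_0^\tau e^{-\frac{\tau-\tau'}2}|\E(\tau',q)|\dr\tau' .
\end{equation}
Between the times $\tau'$ and $\tau$, the weights $H$, $R$ and $W$ change at most by a factor $1+\tau-\tau'$. Hence \eqref{eul} and \eqref{small} give the two bounds on $u$. Together with \eqref{therm}, they imply the bound on $e^1$.

In the same way, \eqref{eqA} gives $|A|\lesssim\kappa HR^{-1/4}$. We interpolate this with $|A|\lesssim\e\q^{-3}$, giving the latter the weight $\frac16$ and then the weight $\vartheta=\frac1{16k}$. This yields
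$$|A|^2\lesssim\kappa^{\frac53}\e\,HR^{-\frac{2k}3}\q^{-1}\lesssim\frac{\kappa^2H}{\q+R},\qquad|A|\lesssim\kappa^{\frac12}HR^{-\frac18}\q^{-\delta}.$$
The first inequality bounds $e^2$. By the second one, \eqref{pw} and \eqref{calc}, $p$ varies by at most $C\kappa^{1/2}\q^{-\delta}$ along the trajectory ending at $(\tau,q)$. The $d$-length of this trajectory is $\lesssim\kappa^2\q^{-3/4}$. Since $[p(0)]\lesssim1$, we obtain \eqref{c3}.
\end{proof}

\subsection{Improvement of the $L^2$ estimate}

Let $\nu(q):=c_+n_+(0,q)+c_-n_-(0,q)\approx h$. The operator $\T V:=\Pi(\nu V)$ is self-adjoint on the curl-free fields of $L^2$, and $0\leq\T\leq C\e\leq\frac18$.

For $0\leq\lambda\leq\frac18$, let $G(\cdot,\lambda)$ solve $G''+G'+\lambda G=0$ with $G(0)=0$ and $G'(0)=1$, and set $\Gamma:=G+G'$. Explicitly,
$$G=\frac{e^{-\lambda_1\tau}-e^{-\lambda_2\tau}}{\lambda_2-\lambda_1},\qquad\lambda_1+\lambda_2=1,\qquad\lambda_1\lambda_2=\lambda.$$
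Since $\lambda\leq\lambda_1\leq\lambda_2\leq1$ and $\lambda_2-\lambda_1\geq2^{-1/2}$, we have $|\Gamma(\tau,\lambda)|\lesssim e^{-\lambda\tau}$.

\begin{Lem}\label{Llin}
For every $F\in L^2(\R^2;\R^2)$ and $\tau\geq0$,
$$\big\|W(\tau)\,\Gamma(\tau,\T)\Pi(hF)\big\|_2\lesssim\big\|\min(h,H(\tau))F\big\|_2 .$$
\end{Lem}

\begin{proof}
A curl-free field $V$ satisfies $\|WV\|_2\approx\|V\|_2+H^{-1/2}\|\T^{1/2}V\|_2$. By the spectral theorem and \eqref{calc},
$$\|W\Gamma(\tau,\T)V\|_2\lesssim\|V\|_2,\qquad\|W\Gamma(\tau,\T)\T V\|_2\lesssim H\|V\|_2 .$$
The first inequality handles the part of $F$ supported in $\{h\leq H\}$. For the remaining part $F'$, Lemma \ref{LA1} allows us to write $\Pi(hF')=\T V$ with $\|V\|_2\lesssim\|F'\|_2$, and we use the second inequality.
\end{proof}

Define $U$ by $\partial_\tau U+U=\Et$ and $U(0)=0$. Then
\begin{equation}\label{uU}
(\partial_\tau+1)(u_\pm\mp c_\pm U)=-A_\pm u_\pm\pm c_\pm\E^\tr .
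\end{equation}
Equation \eqref{Amp} becomes $U''+U'+\T U=-\Pi(hF)$, where
$$hF:=\sum_\pm\pm\Big((n_\pm-n_\pm(0))u_\pm+n_\pm(0)(u_\pm\mp c_\pm U)+\big(J_\pm-J^\lin_\pm-n_\pm u_\pm\big)\Big).$$
We estimate the first term by \eqref{c1} and \eqref{c3}, and the last one by \eqref{therm}. For the second term, we integrate \eqref{uU} and use the same bounds together with \eqref{small}. This gives
\begin{equation}\label{Fest}
\|W\q^\delta F\|_2\lesssim(\kappa^{\frac72}+\mu)H\lesssim\kappa^{\frac72}H .
\end{equation}
By \eqref{small} and Lemma \ref{LA2}, $\Et(0)=\Pi(hF_0)$ with $|F_0|\lesssim\mu\q^{-3/2}$, so that $\|F_0\|_2\lesssim\mu$. Duhamel's formula reads
$$\Et(\tau)=\Gamma(\tau,\T)\Pi(hF_0)-\int_0^\tau\Gamma(\tau-\tau',\T)\Pi(hF(\tau'))\dr\tau' .$$
We estimate both terms in the norm $\|W(\tau)\cdot\|_2$. By Lemma \ref{Llin}, the first one is $\lesssim\mu H$.

For the second one, let the indices $1$ and $2$ denote evaluation at the times $\tau-\tau'$ and $\tau'$. We have $W(\tau)\leq(H_1/H)^{1/2}W_1$. By Lemma \ref{Llin} and \eqref{Fest}, the norm of the integrand is bounded by a multiple of
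$$I:=\kappa^{\frac72}H_2\Big(\frac{H_1}H\Big)^{\frac12}\sup_q\frac{\min(h,H_1)}{\q^\delta W_2}.$$
\begin{itemize}
\item If $\tau'\leq\tau/2$, then $H_1\approx H$. Since $\q^\delta W_2\geq R_2^\delta$, we get $I\lesssim\kappa^{7/2}H\,H_2R_2^{-\delta}$.
\item If $\tau'\geq\tau/2$, then $H_2\approx H$. We use $W_2\geq(h/H_2)^{1/2}$ and
$$\min(h,H_1)\,h^{-\frac12}\q^{-\delta}\leq H_1^{\frac12}R_1^{-\delta},$$
which is checked separately for $\q\geq R_1$ and $\q\leq R_1$. We get $I\lesssim\kappa^{7/2}H\,H_1R_1^{-\delta}$.
\end{itemize}
By \eqref{calc}, $\int_0^\tau I\,\dr\tau'\lesssim\kappa^{7/2}H$. Adding $\E^\tr$, we obtain $\|W\E\|_2\lesssim\kappa^{7/2}H$. This improves \eqref{BA1} if $\kappa$ is small.

\subsection{Improvement of the pointwise estimate}

\begin{Lem}\label{Lsig}
We have $\|\sigma\|_\infty\lesssim\kappa^{2\alpha}HR^{-\frac12}$.
\end{Lem}

\begin{proof}
Fix $(\tau,q)$ and write $h=h(q)$. Let $X_\pm(\tau')$, $0\leq\tau'\leq\tau$, be the trajectories of $u_\pm$ such that $X_\pm(\tau)=q$. Then $\langle X_\pm\rangle\approx\q$ and, by \eqref{c2},
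\begin{equation}\label{ellb}
\ell(\tau'):=d(X_+(\tau'),X_-(\tau'))\lesssim\kappa^2\int_{\tau'}^\tau\frac{H}{\q+R}\lesssim\kappa^2\q^{-\frac34}.
\end{equation}
Set $P:=p_+(X_+)-p_-(X_-)$ and $Y:=w_+(X_+)-w_-(X_-)$, so that $\sigma(\tau,q)=hP(\tau)$. By \eqref{b1}, the function $p_+-p_-$ equals $P+O(\ell^\alpha)$ at both points $X_\pm$. Hence \eqref{pw} and \eqref{c2} give
$$P'=-Y+O(\beta),\qquad Y'=-Y+aP+O(\beta),$$
where
$$a:=c_+n_+(X_+)+c_-n_-(X_-)\approx h,\qquad\beta:=\frac{\kappa^2H}{\q+R}+h\ell^\alpha .$$
Up to $O(\beta)$, we thus have $(P-Y)'=-a(P-Y)-aY$ and $Y'=-(1-a)Y+a(P-Y)$. Since $a$ is small, $L:=|P-Y|+\frac12|Y|$ satisfies $L'\leq-\frac a2L+C\beta$. For some $b>0$, it follows that
\begin{equation}\label{Lrep}
|\sigma(\tau,q)|\lesssim he^{-bh\tau}L(0)+h\int_0^\tau e^{-bh(\tau-\tau')}\beta(\tau')\dr\tau' .
\end{equation}

By \eqref{small}, \eqref{therm}, \eqref{b2} and $\e\leq\mu$, we have $L(0)\lesssim\mu\q^{-1}+\ell(0)^\alpha$. We now use \eqref{ellb}, \eqref{calc} and $\frac{3\alpha}4\geq\frac12$. The first term in \eqref{Lrep} and the integral over $[0,\tau/2]$ are bounded by a multiple of
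$$\kappa^{2\alpha}h\q^{-\frac12}e^{-\frac{bh\tau}2}=\kappa^{2\alpha}\e^{-\frac1{2k}}h^{1+\frac1{2k}}e^{-\frac{bh\tau}2}\lesssim\kappa^{2\alpha}HR^{-\frac12}.$$
For $\tau'\geq\tau/2$, we have $\ell(\tau')\lesssim\kappa^2(\tau-\tau')H/R$, with $H$ and $R$ evaluated at $\tau$. The integral over $[\tau/2,\tau]$ thus contributes at most a multiple of
$$\kappa^2HR^{-1}+\kappa^{2\alpha}h^{1-\alpha}H^\alpha R^{-\alpha}\lesssim\kappa^{2\alpha}HR^{k(1-\alpha)-\alpha},$$
where we used $h\leq HR^k$. Finally, $k(1-\alpha)-\alpha=\frac14-\alpha\leq-\frac12$.
\end{proof}

By \eqref{interp}, \eqref{b1} and Lemma \ref{Lsig},
$$\|\nabla\E\|_\infty\lesssim\big(\kappa^{2\alpha}HR^{-\frac12}\big)^{1-\vartheta}(HR^k)^\vartheta\leq\kappa^{\frac32}HR^{-\frac14},$$
which improves \eqref{BA2} if $\kappa$ is small. By \eqref{c1} and \eqref{BA2}, the times after $\tau_*$ contribute at most $C\kappa<1$ to \eqref{AK}. All the bootstrap assumptions are improved. In view of the continuation statement of Proposition \ref{Pdens}, this proves Proposition \ref{Pdecay}.

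\section{Relaxation to a neutral state}\label{S5}

\subsection{The drift system}

\begin{Pro}\label{Pdrift}
Let $\bar Q_\pm\in C^{1,1}$ satisfy $|\nabla^j\bar Q_\pm|\leq\pi\vv^{-k-j}$ for $j\leq2$, as well as (H2) with $\e=1$. Assume that they are equal or both radial. Then \eqref{drift} has a global solution with data $\bar Q_\pm$, such that $\|\q^k\bar n_\pm\|_{1+\alpha}$ is locally bounded in time and
\begin{equation}\label{driftdec}
\q^{-1}|\bar\E|+|\nabla\bar\E|+|\bar\sigma|\lesssim(\q^k+s)^{-1-\frac3k}.
\end{equation}
\end{Pro}

\begin{proof}
If $\bar Q_+=\bar Q_-$, the solution is stationary. We treat the radial case and omit the bars. Let $D_\pm:=\partial_s\pm c_\pm\E\cdot\nabla$ and $\nu:=c_+n_++c_-n_-$.

We use the comparison principle for systems
$$D_\pm\phi_\pm=a_\pm(\phi_\mp-\phi_\pm)+b_\pm\phi_\pm,\qquad a_\pm\geq0,$$
with bounded coefficients and solutions. It holds because, after adding a large multiple of $\phi_\pm$ to both sides, Duhamel's formula has nonnegative coefficients. In particular, $\max_\pm\|\phi_\pm\|_\infty$ increases at most by the factor $\exp\int\max_\pm\sup b_\pm^+\dr s$. For positive data, $\min_\pm\inf\phi_\pm$ decreases at most by the factor $\exp(-\int\max_\pm\|b_\pm\|_\infty\dr s)$.

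\emph{Existence.} Since $D_\pm n_\pm=c_\pm n_\pm(n_\mp-n_\pm)$, we have $n_\pm\leq\pi$. By radial symmetry, $\partial_s\E=-\nu\E$, and (H2) gives
\begin{equation}\label{Erad}
\frac{|\E(s,q)|}{|q|}\lesssim\q^{-k-3}\exp\Big(-\int_0^s\nu(s',q)\dr s'\Big),\qquad|\nabla\E|\lesssim\frac{|\E|}{|q|}+|\sigma| .
\end{equation}
Hence $\E$ and $\nabla\E$ remain bounded. By \eqref{prod}-\eqref{ell}, applied first with $j=0$ and then with $j=1$, the local solution is global and has the stated regularity.

\emph{Lower bound on the densities.} Let $r_0\geq1$ and $\phi_\pm:=\max(\q,r_0)^kn_\pm$, so that $\phi_\pm(0)\geq\Lambda^{-1}$. These functions solve a system of the above form, with $|b_\pm|\lesssim\q^{-1}|\E|\mathbf 1_{\q\geq r_0}$. As long as $\phi_\pm\geq(2\Lambda)^{-1}$, the bound \eqref{Erad} gives $\|b_\pm\|_\infty\lesssim(r_0^k+s)^{-1-3/k}$, whose integral is $O(r_0^{-3})$. For $r_0$ large, the lower bound therefore holds for all times. Consequently,
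$$n_\pm\gtrsim\q^{-k},\qquad\frac{|\E|}{|q|}\lesssim(\q^k+s)^{-1-\frac3k},\qquad\int_0^\infty\|\E\|_\infty\dr s\lesssim1 .$$

\emph{Decay of the charge.} Let $\zeta:=|q|^2/2$, $m:=q\cdot\E$ and $l_\pm:=\partial_\zeta\log n_\pm$. Then $\E\cdot\nabla=m\partial_\zeta$ and $\partial_\zeta m=\sigma$. Moreover,
$$D_\pm m=-(c_++c_-)n_\mp m,\qquad D_\pm l_\pm=-c_\pm(2n_\pm-n_\mp)l_\pm+c_\pm n_\mp l_\mp .$$
It follows that $G_\pm:=c_\pm^{-1}ml_\pm=c_\pm^{-1}\E\cdot\nabla\log n_\pm$ satisfies
$$D_\pm G_\pm=c_\mp n_\mp(G_\mp-G_\pm)-2c_\pm n_\pm G_\pm .$$
Let $B:=(\q^k+b_0s)^{-1-3/k}$, where $b_0>0$ is so small that $|\partial_s\log B|\leq\min_\pm c_\pm n_\pm$. The functions $G_\pm/B$ are initially bounded. They solve a system of the above form, with
$$b_\pm=-2c_\pm n_\pm-D_\pm\log B\leq C\|\E\|_\infty.$$
Hence $|G_\pm|\lesssim B$. Finally,
$$\partial_s\sigma+\nu\sigma=-c_+^2n_+G_+-c_-^2n_-G_-=O(\nu B),\qquad|\partial_s\log B|\leq\frac\nu2,\qquad|\sigma(0)|\lesssim B(0).$$
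This gives $|\sigma|\lesssim B$, and \eqref{driftdec} follows from \eqref{Erad}.
\end{proof}

\subsection{Proof of the decay estimates of Theorem \ref{Th1}}

We claim that there exist $\e_0,\eta,C>0$ such that, under the assumptions of the theorem, the solution to \eqref{equ}-\eqref{eqn} is global and
\begin{equation}\label{goal}
\|\E\|_\infty+\|\nabla\E\|_\infty\leq C\e(1+\e\tau)^{-1-\delta},\qquad\|\E\|_2\leq C\e(1+\e\tau)^{-1}.
\end{equation}
Suppose not. There is then a sequence of data, with parameters $\e_j,\eta_j\leq1/j$, for which the claim fails with $C=j$. Along a subsequence, $Q^j_\pm/\e_j$ converges uniformly to a pair $\bar Q_\pm$ satisfying the assumptions of Proposition \ref{Pdrift}. Let $(\bar n_\pm,\bar\E)$ be the corresponding solution, let
$$K:=1+\int_0^\infty\big(\|\bar\E\|_\infty+\|\nabla\bar\E\|_\infty\big)\dr s,$$
and let $\mu$ be given by Proposition \ref{Pdecay}. By \eqref{driftdec}, we can fix $S\geq1$ such that
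\begin{equation}\label{choiceS}
\sup_q\q^{k+\frac52}|\bar\sigma(S)|+c_\pm\sup_q\q^{\frac32}|\bar\E(S)|+2c_\pm\|\nabla\bar\E(S)\|_\infty\leq\frac\mu2 .
\end{equation}
Let $S_j$ be the largest number in $]0,S]$ such that \eqref{AK} holds with $T=S_j/\e_j$. By \eqref{b2}, $S_j$ is bounded away from zero, and we may assume that $S_j\to S_\infty>0$. In what follows the constants may depend on $K$ and $S$.

\emph{Compactness.} By \eqref{pw} and Proposition \ref{Pdens}, $|D_\pm p_\pm|\lesssim\e_j+e^{-\tau/2}$ and $|u_\pm|\lesssim\e_j$. Together with \eqref{b1}, this gives
$$\|p_\pm(\tau')-p_\pm(\tau)\|_\infty\lesssim(\e_j(\tau'-\tau))^\alpha+e^{-\frac\tau2},\qquad0\leq\tau\leq\tau'\leq S_j/\e_j .$$
Along a subsequence, the functions $\e_j^{-1}n_\pm(s/\e_j,q)$ therefore converge uniformly for $\sqrt{\e_j}\leq s\leq S_j$ and $q\in\R^2$. Their limits $n^*_\pm$ are continuous on $[0,S_\infty]\times\R^2$ and satisfy $\|\q^kn^*_\pm\|_\alpha\lesssim1$. Applying \eqref{b3} and \eqref{trans} at $\tau=\e_j^{-1/2}$, we find $n^*_\pm(0)=\bar Q_\pm$.

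Let $\E^*$ be the field of $n^*_+-n^*_-$. By \eqref{interp} and \eqref{b2}, the functions $\e_j^{-1}\nabla\E$ and $\e_j^{-1}\q^{3/2}\E$ converge to $\nabla\E^*$ and $\q^{3/2}\E^*$, uniformly on the same set. Since
$$u_\pm(\tau,q)=\int_0^\tau e^{-(\tau-\tau')}\big(\pm c_\pm\E-A_\pm u_\pm\big)(\tau',q)\dr\tau',$$
we also have $\e_j^{-1}\q^{3/2}u_\pm\to\pm c_\pm\q^{3/2}\E^*$, uniformly for $s$ bounded away from zero. Passing to the limit in \eqref{b4}, we see that $n^*_\pm$ is a weak solution to \eqref{drift}.

\emph{Identification of the limit.} We use Loeper's inequality \cite{Loe}: if two bounded densities $n$ and $n'$ are the images of a finite measure $\varrho$ under maps $X$ and $X'$, then
$$\|\nabla\Delta^{-1}(n-n')\|_2\leq\max(\|n\|_\infty,\|n'\|_\infty)^{\frac12}\|X-X'\|_{L^2(\varrho)}.$$
The fields $\E^*$ and $\bar\E$ are Lipschitz, so that $n^*_\pm$ and $\bar n_\pm$ are the images of $\bar Q_\pm$ under their flows $X^*_\pm$ and $\bar X_\pm$. The inequality shows that $\mathcal D:=\sum_\pm\|X^*_\pm-\bar X_\pm\|_{L^2(\bar Q_\pm)}$ satisfies $\mathcal D(s)\lesssim\int_0^s\mathcal D$. Hence $n^*_\pm=\bar n_\pm$.

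\emph{Conclusion.} The left hand side of \eqref{AK}, for $T=S_j/\e_j$, thus converges to a number which is at most $K-1$. Consequently $S_j=S$ for large $j$. Let $\tau_*:=S/\e_j$. By \eqref{b3} and (H2),
$$\sigma-\sigma^\tr=(n_+-n^\lin_+)-(n_--n^\lin_-)+Q_+-Q_-=O(h\q^{-3})\qquad\text{at time }\tau_* .$$
It follows that $\e_j^{-1}\q^{k+5/2}(\sigma-\sigma^\tr)(\tau_*)$ converges uniformly to $\q^{k+5/2}\bar\sigma(S)$. By \eqref{lag},
$$\limsup_j\,\e_j^{-1}\|A_\pm(\tau_*)\|_\infty\leq2c_\pm\|\nabla\bar\E(S)\|_\infty.$$
In view of \eqref{choiceS}, the condition \eqref{small} holds for large $j$. Proposition \ref{Pdecay} for $\tau\geq\tau_*$ and \eqref{b2} for $\tau\leq\tau_*$ then give \eqref{goal}, with a constant independent of $j$. This contradiction proves the claim.

The estimate \eqref{goal} implies \eqref{AK} with $T=+\infty$ and $K=C/\delta$. After decreasing $\e_0$, Proposition \ref{Pdens} therefore holds for all times. Returning to the variables $(t,x)$, we obtain the first statement of Theorem \ref{Th1}.

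\section{Modified scattering and lower bound on the field}\label{S6}

\subsection{Convergence along the modified characteristics}

Fix one species. Since $|A|\lesssim\e$, the map $\mathrm{Id}+u(\tau,\cdot)$ is a diffeomorphism of $\R^2$. Thus $Z$ is well defined, with $Z(1,v)=v$ and $|\nabla_vZ|\leq2t$. Moreover $|Z-tv|\leq t\|u\|_\infty$, and the bound stated in the theorem follows from \eqref{lag} and \eqref{goal}.

Let $(x(t),v(t))$ be the characteristic with $x(1)=v_0+\xi$ and $v(1)=v_0$, where $(\xi,v_0)\in\R^4$ is arbitrary. Set
$$q:=\frac xt,\qquad\tilde q:=\frac{Z(t,v)}t,\qquad y:=x-Z(t,v)=e^\tau(q-\tilde q).$$
Primes denote derivatives in $\tau$, so that $v'=\pm c_\pm\E(q)$ and $q'=v-q$. Differentiating $v=\tilde q+u(\tau,\tilde q)$ and using \eqref{equ}, we get
$$(\mathrm{Id}+A(\tilde q))(\tilde q\,'-u(\tilde q))=\pm c_\pm(\E(q)-\E(\tilde q)).$$
Since $y'=e^\tau(u(\tilde q)-\tilde q\,')$, it follows that
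$$|y'|\lesssim\|\nabla\E\|_\infty|y|,\qquad|v'|\lesssim\|\E\|_\infty .$$
By \eqref{goal}, we have $|y|\approx|\xi|$ and $|v-v_0|\lesssim1$. Furthermore, the homeomorphisms $\Phi_t:(\xi,v_0)\mapsto(y(t),v(t))$ converge locally uniformly to a map $\Phi_\infty$.

\begin{Lem}
The map $\Phi_\infty$ is bijective, and $\Phi_t^{-1}\to\Phi_\infty^{-1}$ locally uniformly.
\end{Lem}

\begin{proof}
Consider two characteristics with the same image under $\Phi_\infty$, and denote their differences by $\hat x,\hat v,\hat y$. Then $|\hat x|\leq|\hat y|+2t|\hat v|$, so that
$$|\hat v(\tau)|\lesssim\int_\tau^\infty\|\nabla\E\|_\infty\big(|\hat v|+e^{-\tau'}|\hat y|\big)\dr\tau' .$$
Hence $t\hat v\to0$, and then $\hat x\to0$. Integrating the equation of motion twice from infinity gives
$$|\hat x(t)|\leq c_\pm\int_t^\infty t'\|\nabla E(t')\|_\infty|\hat x(t')|\dr t' .$$
As $t\|\nabla E\|_\infty$ is integrable, $\hat x$ vanishes for large $t$. The two characteristics coincide, and $\Phi_\infty$ is injective.

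Now let $t_n\to+\infty$ and $b_n\to b$ in $\R^4$. The sequence $\Phi_{t_n}^{-1}(b_n)$ is bounded, and each of its limit points $a$ satisfies $\Phi_\infty(a)=b$. This proves the surjectivity and the convergence of the inverses.
\end{proof}

We have $f(t,Z(t,v)+y,v)=g(\Phi_t^{-1}(y,v))$. This function is bounded by $C\e\vv^{-k}\mathbf 1_{|y|\leq C}$, and it converges locally uniformly to $f^\infty:=g\circ\Phi_\infty^{-1}$. The convergence therefore holds in $L^1\cap L^\infty$, which is the second statement of Theorem \ref{Th1}.

Along every characteristic, $x/t-v\to0$. Hence $n_\pm(\tau)$ converges weakly to $\int f^\infty_\pm\dr y$. By \eqref{b1}, the convergence is uniform and the limit is comparable to $h$. Since $\sigma=\dv\E\to0$, the two limits coincide. This proves the third statement.

\subsection{The lower bound}

Assume that the data are invariant under $O(2)$. The currents are then radial vector fields, on which $\Pi$ acts as the identity. In particular,
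$$\E^\tr=\int_\tau^\infty(J^\lin_+-J^\lin_-)\dr\tau'=O(he^{-\tau}).$$
The inequality \eqref{eul} also holds from the original initial time, at which $u_\pm=0$. Combining it with \eqref{Amp} and \eqref{b3}, we get, at every point $q$,
$$|\Et(\tau,q)-\Et(0,q)|\lesssim h\int_0^\tau|\Et(\tau',q)|\dr\tau'+h\q^{-3}.$$
If $h(q)\tau\leq1$, Gr\"onwall's inequality gives
$$|\E(\tau,q)-\Et(0,q)|\lesssim h\tau|\Et(0,q)|+h\q^{-3}+he^{-\tau}.$$
Now $\Et(0)=\nabla\Delta^{-1}(Q_+-Q_-)$. By assumption, there is $a>0$ such that $|\Et(0,q)|\geq a|q|^{-k-2}$ for large $|q|$. Choose $q=q(\tau)$ such that $h(q)\tau$ equals a sufficiently small constant. Then $\q$ is proportional to $\tau^{1/k}$, and $|\E(\tau,q)|\geq\frac a2|q|^{-k-2}$ for large $\tau$. This completes the proof of Theorem \ref{Th1}.

\appendix

\section{Two elliptic lemmas}\label{SA}

Let $\mathcal A_j:=\{2^j\leq\q<2^{j+1}\}$ for $j\geq0$.

\begin{Lem}\label{LA1}
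Let $\nu\approx h$ be measurable. For every $F\in L^2(\R^2;\R^2)$, there exists a curl-free field $V$ such that $\Pi(\nu V)=\Pi(\nu F)$ and $\|V\|_2\lesssim\|F\|_2$.
\end{Lem}

\begin{proof}
After dividing by $\e$, we may assume that $\nu\approx\q^{-k}$. Let $\mathcal P$ be the orthogonal projection of $L^2(\nu\dr q)$ onto its curl-free fields. Then $\dv(\nu(\mathcal PF-F))=0$, so that it suffices to prove that $\mathcal P$ is bounded on the unweighted space $L^2$.

Let $F$ be supported in $\mathcal A_j$ and write $\mathcal PF=\nabla\Psi$. From $\int\nu|\nabla\Psi|^2\leq\int\nu|F|^2$, we get
\begin{equation}\label{A1}
\|\nabla\Psi\|_{L^2(\mathcal A_i)}\lesssim2^{(i-j)\frac k2}\|F\|_2 .
\end{equation}
We use this bound for $i\leq j+4$.

In $\{|q|>2^{j+1}\}$, we have $\dv(\nu\nabla\Psi)=0$. After normalization, this equation is uniformly elliptic on each dyadic annulus. Thus $\Psi$ is continuous, and the local boundedness, Harnack and Caccioppoli inequalities hold with uniform constants \cite[Chapter 8]{GT}.

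Let $r\geq2^{j+2}$. The gradient of $(\Psi-\max_{|q|=r}\Psi)^+\mathbf 1_{|q|>r}$ belongs to $L^2(\nu\dr q)$, so it is orthogonal to $\nabla\Psi-F$, and therefore vanishes. The same argument applies to $-\Psi$. Hence the oscillation $\omega(r)$ of $\Psi$ on $\{|q|\geq r\}$ equals its oscillation on the circle $\{|q|=r\}$.

Local boundedness, the Poincar\'e inequality and \eqref{A1} give $\omega(2^{j+2})\lesssim\|F\|_2$. We next apply the Harnack inequality, on the circle $\{|q|=2r\}$, to $\sup_{|q|\geq r}\Psi-\Psi$ and to $\Psi-\inf_{|q|\geq r}\Psi$. It gives $\omega(2r)\leq\lambda\omega(r)$ for a constant $\lambda<1$. For $i\geq j+5$, the Caccioppoli inequality then yields
$$\|\nabla\Psi\|_{L^2(\mathcal A_i)}\lesssim\omega(2^{i-2})\lesssim\lambda^{i-j}\|F\|_2 .$$
The norm of $\mathbf 1_{\mathcal A_i}\mathcal P\mathbf 1_{\mathcal A_j}$ on $L^2$ thus decays geometrically in $|i-j|$, and Schur's test concludes the proof.
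\end{proof}

\begin{Lem}\label{LA2}
Let $a>2$. If $|\sigma|\leq\q^{-a}$ and $\int\sigma=0$, then $\sigma=\dv G$ for a field satisfying $|G|\lesssim\q^{1-a}$. In particular, $\nabla\Delta^{-1}\sigma=\Pi G$.
\end{Lem}

\begin{proof}
Let $m_j:=\int_{\q\geq2^j}\sigma$, so that $m_0=0$ and $|m_j|\lesssim2^{j(2-a)}$. Then $\sigma=\sum_j\sigma_j$, where
$$\sigma_j:=\sigma\mathbf 1_{\mathcal A_j}-m_j\frac{\mathbf 1_{\mathcal A_j}}{|\mathcal A_j|}+m_{j+1}\frac{\mathbf 1_{\mathcal A_{j+1}}}{|\mathcal A_{j+1}|}$$
has mean zero and is $O(2^{-ja})$. On a bounded Lipschitz domain, every mean-zero function in $L^4$ is the divergence of a field in $W^{1,4}_0$ of comparable norm (Bogovskii's theorem \cite[Section III.3]{Gal}). After rescaling and using $W^{1,4}\subset L^\infty$, we obtain fields $G_j$ supported in the closure of $\mathcal A_j\cup\mathcal A_{j+1}$, with $\dv G_j=\sigma_j$ and $|G_j|\lesssim2^{j(1-a)}$. We take $G:=\sum_jG_j$.
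\end{proof}

\end{document}
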